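\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[thm]

\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title[Moduli of hyperplane sections]{On the number of moduli of the hyperplane sections of a surface}
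\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the number of moduli of the hyperplane sections of any smooth, linearly normal surface of sectional genus $g\geq 2$ which is not covered by lines or conics. It is as large as the automorphisms of the surface allow, except for certain internal projections of almost homogeneous rational surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S\subset \P^n$ be a smooth, linearly normal, complex projective surface, with hyperplane class $H$ and sectional genus $g\geq 2$. We want to know the dimension $\delta$ of the general fibre of the moduli map $\mu:|H|\dashrightarrow \mathcal M_g$. The group $\Aut(S,H)$ preserves the fibres of $\mu$, and we say that $|H|$ has \emph{maximal variation modulo automorphisms} if $\delta=\dim\Aut(S,H)$.

The question has a long history. The extreme case in which the hyperplane sections do not vary at all goes back to Fubini and Fano, see \cite{Be1,Lv,Pa}. Harris, Mazur and Pandharipande \cite{HMP} asked whether the linear sections of a smooth hypersurface vary maximally. Beauville \cite{Be2} posed the problem for arbitrary linear systems, and conjectured that the moduli map of an ample line bundle on a non-uniruled variety is generically finite.

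Among surfaces, generic finiteness is known for $K3$ surfaces \cite{DH,Ba}, for abelian surfaces and some surfaces of general type \cite{Be2}, and for the primitive class on non-uniruled surfaces of Picard number one \cite{CG}. The most general results are those of Bricalli and Pirola \cite{BP}, who treat regular surfaces with $p_g>0$, Enriques surfaces, and surfaces of maximal Albanese dimension. Their arguments use holomorphic forms, so they leave open the surfaces of Albanese dimension one and most surfaces with $p_g=q=0$. In particular they say nothing on rational surfaces, where the problem is the classical one of counting the moduli of a linear system of plane curves, and where the naive count may be wrong.

In this article we determine $\delta$ for every surface which is not covered by lines or conics (see Theorem \ref{thm:main}). Let $X$ be the surface obtained by contracting the lines of self-intersection $-1$ on $S$ to points $p_1,\ldots,p_m$. Then $\delta$ is the dimension of the space of vector fields on $X$ which preserve the induced polarization and are tangent to a general hyperplane section at $p_1,\ldots,p_m$. It follows that the variation is maximal modulo automorphisms, unless $S$ is an internal projection of a rational surface on which an algebraic group acts with a dense orbit (see Corollary \ref{cor:main}). Such projections do give exceptions, and so do scrolls and conic bundles (see Section \ref{S:end}); for conic bundles we do not compute $\delta$. Beauville's conjecture for very ample line bundles on surfaces is a special case of the theorem.

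The proof uses the adjoint system. When $p_g=q=0$ it embeds $X$ in $\P^{g-1}$, with few exceptions, and the hyperplane sections of $S$ become canonical curves. An isotrivial deformation of such a curve $C$ is then induced by a linear vector field on $\P^{g-1}$ tangent to $X$ along $C$, and we have to show that this field is tangent to $X$ everywhere. If it is not, its derivatives with respect to $C$ are sections of a rank $4$ bundle on $C$ which is nearly extremal for Clifford's theorem. This forces a very special geometry on $X$, which we are able to rule out.

Section \ref{S:prel} contains two lemmas, one on foliations and one on vector bundles over curves; they rely on theorems of Miyaoka and Mercat respectively. Irregular surfaces are treated in Section \ref{S:irr}. In Section \ref{S:first} we introduce the linear vector fields, and settle the case in which the biadjoint system of $X$ is empty. Section \ref{S:two}, the core of the paper, deals with hyperplane sections of Clifford index at least two. Trigonal curves and plane quintics are the subject of Section \ref{S:one}, and the three remaining cases, of genus $3$ and $4$, are handled with Jacobian rings in Section \ref{S:low}.

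\section{Setup and notation}

\subsection{Setup}\label{ssec:setup}
Throughout, $S\subset\P^n$ is a smooth, irreducible, non-degenerate, linearly normal complex surface, of degree $d$, sectional genus $g$, irregularity $q$ and geometric genus $p_g$. \emph{We assume that $g\geq 2$ and that $S$ is not covered by lines or conics.}

We set $V=H^0(S,H)$. Unless otherwise stated, $s\in V$ is general and $C$ is its zero locus. The sequence
\[
0\to T_C\to T_S|_C\to H|_C\to 0
\]
identifies the tangent space at $C$ to the fibre of $\mu$ with
\[
\Theta_C=\{v\in H^0(C,T_S|_C) : \text{the image of $v$ in $H^0(C,H|_C)$ comes from $V$}\},
\]
see \cite[\S 1]{Be2}. Thus $\delta=\dim\Theta_C$. If $q=0$, then $\delta$ is the minimum of $h^0(C,T_S|_C)$ over all smooth $C\in|H|$.

We write line bundles additively, and use $\sim$ for linear equivalence. We will often use that a non-zero effective divisor of degree at most $2$ on a smooth surface in projective space has arithmetic genus at most $0$.

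\subsection{The adjoint surface}
We recall the main results of adjunction theory.

\begin{thm}[Sommese--Van de Ven \cite{SV}]\label{thm:SV}
{\rm (i)} If $L$ is very ample on a smooth projective surface $Y$, then $|K_Y+L|$ is either empty or base point free.

{\rm (ii)} Let $S$ be as in Section \ref{ssec:setup}. The lines $E_1,\ldots,E_m$ of self-intersection $-1$ on $S$ are disjoint. Let $\sigma:S\to X$ be their contraction, and write $H=\sigma^*H_X-\sum E_i$. Then $H_X$ and $M:=K_X+H_X$ are ample, and $K_S+H=\sigma^*M$.

{\rm (iii)} If $q=0$, then $M$ is very ample, except in the following cases:
\begin{enumerate}
\item[(a)] $X$ is a Del Pezzo surface of degree $2$, $H_X=-2K_X$ and $m\leq 1$;
\item[(b)] $X$ is a Del Pezzo surface of degree $1$, $H_X=-3K_X$ and $m=0$.
\end{enumerate}
\end{thm}

We set $p_i=\sigma(E_i)$. We identify $V$ with the space of sections of $H_X$ vanishing at $p_1,\ldots,p_m$, and $C$ with its isomorphic image in $X$. We call $|K_X+M|$ the \emph{biadjoint system}.

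\subsection{The main theorem}
Let $\fg\subset H^0(X,T_X)$ be the Lie algebra of $\Aut(X,H_X)$; it is all of $H^0(X,T_X)$ if $q=0$. Set
\[
\fg_C=\{u\in\fg : u(p_i)\in T_{p_i}C \text{ for } i=1,\ldots,m\}.
\]
An element of $\fg_C$ defines a trivial first order deformation of $C$ in $|H_X|$ which still passes through all the $p_i$. So there is a natural map $\fg_C\to\Theta_C$.

\begin{thm}\label{thm:main}
Let $S$ be as in Section \ref{ssec:setup}. For general $C\in|H|$, the map $\fg_C\to\Theta_C$ is an isomorphism. Hence the hyperplane sections of $S$ depend on exactly $n-\dim\fg_C$ moduli.
\end{thm}

\begin{cor}\label{cor:main}
The system $|H|$ has maximal variation modulo automorphisms if and only if all elements of $\fg_C$ vanish at $p_1,\ldots,p_m$. This is always the case, unless $m>0$, $X$ is rational, and $\Aut^0(X)$ has a dense orbit in $X$. In particular $\mu$ is generically finite if $S$ is not uniruled.
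\end{cor}

\section{Some preliminary results}\label{S:prel}

By a \emph{foliation} we mean a saturated invertible subsheaf $\sT\subset T_S$. We denote its dual by $K_\sT$.

\begin{lem}\label{l:fol}
Let $S$ be as in Section \ref{ssec:setup}. For every foliation $\sT$ on $S$, the divisor $K_\sT+H$ is nef and big. Consequently:

{\rm (i)} if a smooth $C\in|H|$ avoids the singular points of $\sT$, then every section of $T_S|_C$ tangent to $\sT$ extends to a vector field on $S$;

{\rm (ii)} $H^0(S,T_S(-H))=0$.
\end{lem}

\begin{proof}
Bigness is clear if $K_\sT$ is pseudoeffective. Otherwise, by Miyaoka's theorem (\cite{Mi}, see also \cite[Chapter 7]{Br}), $\sT$ is given by a pencil of rational curves. By assumption their degree $k$ is at least $3$. Let $x$ be a rational function on $S$ which is a coordinate on the general leaf. A general $C\in|H|$ meets this leaf at $k$ distinct points $x_1,\ldots,x_k$, which are algebraic functions on the base of the pencil. The product
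\[
\prod_{i\neq j} d\log\frac{x-x_i}{x-x_j},
\]
restricted to the leaves, is a non-zero rational section of $k(k-1)K_\sT$. It has a pole of order $2(k-1)$ along $C$, and any other polar curve is invariant.

Near a general point of an invariant curve, choose coordinates $(y,z)$ such that the curve is $z=0$ and $\partial/\partial y$ generates $\sT$. For some $r$, each ratio $(x-x_i)/(x-x_j)$ is a power of $z^{1/r}$ times a unit in $y,z^{1/r}$. Its logarithmic derivative with respect to $y$ is therefore bounded, and there is no pole along the curve. So $K_\sT+\frac 2kH$ is $\mathbf Q$-effective, and $K_\sT+H$ is big.

Suppose that $(K_\sT+H)\cdot R<0$ for an irreducible curve $R$, i.e., $\sT\cdot R>H\cdot R$. If $R$ is not invariant, the map $\sT|_R\to\O_R(R)$ is non-zero. Then $R^2>0$ and $R$ is nef, which contradicts bigness. If $R$ is invariant, $\sT$ maps non-trivially to the tangent bundle of the normalization of $R$. Then $\sT\cdot R=2$, and $R$ is a line containing no singular point of $\sT$. Hence $R^2=0$ by the Camacho--Sad formula, and $S$ is covered by lines, a contradiction.

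Now $H^1(S,\sT(-H))=0$ by Kawamata--Viehweg vanishing, which gives (i). A non-zero section of $T_S(-H)$ would define a foliation with $-(K_\sT+H)$ effective or zero, whence (ii).
\end{proof}

\begin{cor}\label{c:inj}
The map $\fg_C\to\Theta_C$ is injective. In particular, Theorem \ref{thm:main} holds if $\delta=0$.
\end{cor}

\begin{proof}
An element of the kernel is tangent to $C$, so it vanishes on $C$ because $g\geq2$. It then lifts to a section of $T_S(-H)$.
\end{proof}

We turn to vector bundles on a smooth curve $C$ of genus $g\geq5$ and Clifford index at least $2$. For such a bundle $\sG$ we set
\[
\varepsilon(\sG)=2h^0(\sG)-\deg\sG.
\]
By Riemann--Roch, $\varepsilon(\sG)=\varepsilon(K_C\otimes\sG^*)$. We use Mercat's refinement of Clifford's theorem (\cite{Me}, see also \cite[\S 3]{LN}): if $\sG$ is semistable, of rank $r$ and slope between $1$ and $g-1$, then
\begin{equation}\label{eq:mercat}
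h^0(\sG)\leq\max\Bigl\{\frac{\deg\sG}2,\ r+\frac{\deg\sG-r}{g-2}\Bigr\}.
\end{equation}

\begin{lem}\label{l:cliff}
Let $C$ be as above and $W=H^0(C,K_C)$. Let $\sF\subset W^*\otimes K_C$ be a subsheaf of rank $4$, generically generated by its global sections, with $\varepsilon(\sF)\geq4$. Let $\sF'\subset\sF$ be the subsheaf generated by the global sections. Define $\sF''\supset\sF'$ by requiring that $K_C\otimes(\sF'')^*$ be the subsheaf of $K_C\otimes(\sF')^*$ generated by the global sections. Let $\ell'$ and $\ell''$ be the lengths of $\sF/\sF'$ and $\sF''/\sF'$. Then:

{\rm (i)} $\sF''$ is a globally generated subsheaf of $W^*\otimes K_C$, and $h^0(\sF'')=h^0(\sF)+\ell''$;

{\rm (ii)} $\sF''=\O_C^{\oplus a}\oplus K_C^{\oplus c}\oplus\sF_0$, with $\Hom(\sF_0,\O_C)=\Hom(K_C,\sF_0)=0$;

{\rm (iii)} $\varepsilon(\sF)+\ell'+\ell''\leq 2a+2c$.
\end{lem}

\begin{proof}
The sections of $K_C\otimes(\sF')^*$ given by $W$ generate it generically, so $\sF''$ is well defined and contained in $W^*\otimes K_C$. By duality $h^1(\sF'')=h^1(\sF')$, so $H^0(\sF'')$ surjects onto $H^0(\sF''/\sF')$. This proves (i), and shows that $\varepsilon(\sF'')=\varepsilon(\sF)+\ell'+\ell''$. A non-zero map from a globally generated bundle to $\O_C$ splits; applying this to $\sF''$ and to $K_C\otimes(\sF'')^*$ we get (ii).

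\begin{claim}
A semistable bundle $\sG$ of rank $r=1,2,3,4$ with $h^0(\sG)>r$ has degree at least $4,6,7,8$ respectively.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $k+1$ linearly independent sections generating a subsheaf $\sG'$ of rank $k$, with $k\leq r$ minimal. They satisfy one relation, with coefficients in $H^0(\det\sG')$, and these coefficients are linearly independent by minimality. So $h^0(\det\sG')\geq k+1$. Since the Clifford index is at least $2$, we get $\deg\sG'\geq 4,6,7,8$ for $k=1,2,3,4$. The corresponding slopes decrease with $k$, so the claim follows from semistability.
\end{proof}

The last Harder--Narasimhan factor of $\sF_0$ is globally generated and non-trivial, so its slope is at least $2$ by the claim. By duality, all the factors have slope between $2$ and $2g-4$. Let $\sG$ be one of them, of rank $r$. We show that $\varepsilon(\sG)\leq\max\{0,r-2\}$. Replacing $\sG$ with $K_C\otimes\sG^*$ if necessary, we may assume that its slope is at most $g-1$. Write $h^0(\sG)=r+j$. If $j\leq0$, then $\varepsilon(\sG)\leq0$. If $j=1$, the bound is the claim. If $j\geq2$, then by \eqref{eq:mercat} either $\varepsilon(\sG)\leq0$, or $\deg\sG\geq r+3j$ and $\varepsilon(\sG)\leq r-j$.

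Summing over the factors we find
\[
4\leq\varepsilon(\sF'')\leq 2a+2c+\max\{0,2-a-c\}.
\]
This forces $a+c\geq2$, and (iii) follows.
\end{proof}

\section{The irregular case}\label{S:irr}

\begin{prop}\label{p:irr}
Let $S$ be as in Section \ref{ssec:setup}, with $q>0$. Then every element of $\Theta_C$ extends to a vector field in the Lie algebra of $\Aut(S,H)$. Hence Theorem \ref{thm:main} holds, and $\delta=\dim\Aut(S,H)$.
\end{prop}

\begin{proof}
Let $v\in\Theta_C$ be non-zero. As $C$ is general, $v$ is the derivative at $b=0$ of a family of embeddings $f_b:C\to S$, parametrized by a disc, with images in $|H|$. Let $\alpha$ be the Albanese map of $S$. By rigidity, $\alpha\circ f_b=\alpha\circ f_0+\beta(b)$ for some $\beta(b)\in\mathrm{Alb}(S)$. By adjunction, the $0$-cycle $(f_b)_*K_C$ is rationally equivalent to $(K_S+H)\cdot H$ for every $b$. Summing it in $\mathrm{Alb}(S)$ we find $(2g-2)\beta(b)=0$, so $\beta(b)=0$ by continuity.

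Thus $d\alpha(v)=0$. It follows that $\alpha(S)$ is a curve, and that $v$ is tangent to the foliation defined by $\alpha$. By Lemma \ref{l:fol}, $v$ extends to a vector field on $S$. This field moves $C$ inside $|H|$, so it preserves $H$. It descends to an element of $\fg$ vanishing at the $p_i$.
\end{proof}

\section{The regular case: first results}\label{S:first}

Bricalli and Pirola proved that the moduli map of a very ample line bundle on a smooth surface with $q=0$ and $p_g>0$ is generically finite \cite[Theorem A]{BP}. By Corollary \ref{c:inj}, Theorem \ref{thm:main} holds for these surfaces. \emph{From here to the end of Section \ref{S:low} we assume that $p_g=q=0$.} Note that then $n\geq4$.

\subsection{Linear vector fields}\label{ssec:lin}
Assume that $M$ is very ample. Restriction identifies $W:=H^0(X,M)$ with $H^0(C,K_C)$. So $X$ is embedded in the space $\P^{g-1}$ of lines in $W^*$, and $C$ is a canonical curve there. We view $A\in\End(W)$ as a linear vector field on $W^*$, and $w\in W^*$ as a constant vector field $\partial_w$. The identity of $W$ is denoted by $I$.

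Let $\Sigma$ be the sheaf of differential operators of order at most one on $K_S+H$. It is an extension of $T_S$ by $\O_S\cdot I$. Applying operators to the sections in $W$, we get an exact sequence
\begin{equation}\label{eq:N}
0\to\Sigma\to W^*\otimes\O_S(K_S+H)\to\sN\to0,
\end{equation}
which defines $\sN$. Off the $E_i$, the fibres of $\Sigma$ correspond to the affine tangent spaces $\widehat T_yX\subset W^*$. Hence \eqref{eq:N} stays exact on $C$, and $s$ is not a zero divisor on $\sN$. Both on $S$ and on $C$, the middle term has space of sections $\End(W)$.

If $N$ is the normal bundle of $X$ in $\P^{g-1}$, there is a natural map $\sN\to\sigma^*N$, which is an isomorphism off the $E_i$. We denote by $\bar A$ the image of $A$ in $H^0(\sN)$, and also in $H^0(N)$. Similarly $w$ has an image $\bar w\in H^0(N(-M))$, which vanishes at $y$ if and only if $w\in\widehat T_yX$.

\begin{lem}\label{l:lift}
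The map $H^0(C,\Sigma|_C)\to H^0(C,T_S|_C)$ is surjective, so that $h^0(\Sigma|_C)=\delta+1$. Theorem \ref{thm:main} holds if every $A\in H^0(\Sigma|_C)\subset\End(W)$ is everywhere tangent to $X$.
\end{lem}

\begin{proof}
A section $v$ of $T_S|_C$ defines an embedding $f:C[\epsilon]\to S[\epsilon]$ over the dual numbers. As $q=0$, its image is a divisor in $|H|$. So $f^*(K_S+H)\cong K_C[\epsilon]$ by adjunction. Writing $f^*\omega=\omega|_C+\epsilon\,\tilde v(\omega)$ for local sections $\omega$ of $K_S+H$, we obtain a section $\tilde v$ of $\Sigma|_C$ with symbol $v$.

If the corresponding $A$ is tangent to $X$, it induces a vector field $u$ on $X$ with $u|_C=d\sigma(v)$. At the point $C\cap E_i$ the image of $d\sigma$ is $T_{p_i}C$, so $u\in\fg_C$.
\end{proof}

\subsection{Empty biadjoint system}

\begin{prop}\label{p:empty}
If $M$ is very ample and $|K_X+M|$ is empty, then Theorem \ref{thm:main} holds.
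\end{prop}

\begin{proof}
The hyperplane sections of $X$ are rational, so $X$ is the plane or a surface of minimal degree (compare the proof of \cite[Theorem 9.1]{CDM}). Its ideal is thus generated by quadrics. Let $Q$ be one of them, and let $A\in H^0(\Sigma|_C)$. The quadric $AQ$ vanishes on $C$, and $2M-C\sim K_X+M$. So $AQ$ vanishes on $X$, and $A$ is tangent to $X$.
\end{proof}

\subsection{Anticanonical divisors}

\begin{setup}\label{setup}
The surface $S$ is as in Section \ref{ssec:setup}, with $p_g=q=0$ and $g\geq5$. The divisor $M$ is very ample and $|K_X+M|$ is non-empty.

By Theorem \ref{thm:SV}, (i), $|K_X+M|$ is then base point free. So every line on $X\subset\P^{g-1}$ has negative self-intersection, and there are only finitely many of them.
\end{setup}

\begin{lem}\label{l:anti}
Consider Setup \ref{setup}, and set $e=-K_X\cdot M$. Let $P$ be an effective divisor of degree at most $1$ on $C$. Then restriction gives an isomorphism $H^0(X,-K_X)\cong H^0(C,-K_X|_C+P)$. If these spaces are non-zero, then $e\geq3$ and:

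{\rm (i)} if $e\geq4$, the ideal of $X$ is generated by quadrics, and if $e\geq5$, the relations among them are generated by linear ones;

{\rm (ii)} if $e=3$, then $K_X^2\leq1$, $-K_X\cdot C=3+K_X^2\leq4$, and $X$ lies on a quadric.
\end{lem}

\begin{proof}
The isomorphism holds because $H^0(-M)=H^1(-M)=0$ and $K_C+K_X|_C=(K_X+M)|_C$ is base point free. An anticanonical divisor is non-zero, as $p_g=0$, and has arithmetic genus $1$. So $e\geq3$.

A general hyperplane section of $X$ is linearly normal, of degree $2\gamma-2+e$ where $\gamma$ is its genus. By Green's theorem \cite[(4.a.1)]{Gr} it has property $N_{e-3}$. Then $X$ is arithmetically Cohen--Macaulay with the same Betti numbers, whence (i).

If $e=3$, then $M^2=2g-5\geq5$, and $K_X^2\leq1$ by the index theorem. Moreover $h^0(2M)=4g-6<\binom{g+1}2$.
\end{proof}

\section{The regular case: Clifford index at least two}\label{S:two}

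This section is devoted to the proof of the following result.

\begin{thm}\label{thm:two}
Consider Setup \ref{setup}, and assume that $C$ has Clifford index at least $2$. Then every $A\in H^0(\Sigma|_C)$ is tangent to $X$.
\end{thm}

We argue by contradiction. The spaces $H^0(\Sigma|_C)$ form a vector bundle over an open subset of $V$. So we may choose $A=A(s)\in H^0(\Sigma|_C)$, depending rationally on $s$, which is not tangent to $X$. In particular $\delta\geq1$. We have $\bar A=s\nu$ for a unique $\nu=\nu(s)\in H^0(\sN(-H))$, and we use the same letter for its image in $H^0(X,N(-H_X))$.

As in the proof of the Grauert--M\"ulich theorem, we differentiate with respect to the curve. Let $A_t$ and $\nu_t$ be the derivatives at $s$ in the direction $t\in V$. Then
\begin{equation}\label{eq:der}
\bar A_t=t\nu+s\nu_t.
\end{equation}

\subsection{A rank four bundle}

\begin{lem}\label{l:span}
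{\rm (i)} For general $y\in C$, the values at $y$ of $I$, of $A$, and of the $A_t$ with $t(y)=0$ span $\widehat T_yX$.

{\rm (ii)} The section $\nu$ of $N(-H_X)$ does not vanish identically on $C$.
\end{lem}

\begin{proof}
(i) These values lie in $\widehat T_yX$ by \eqref{eq:der}, and the first two are independent because $A$ is not a scalar. If they do not span, the tangent direction defined by $A(s)$ at a general point $y$ is the same for all general $s$ vanishing at $y$. These directions form a foliation. By Lemma \ref{l:fol}, the symbol of $A$ extends to a vector field on $S$, which lifts to $\Sigma$ since $q=0$. The lift is a linear vector field tangent to $X$ and differing from $A$ by a scalar, a contradiction.

(ii) Suppose that $\nu$ vanishes on $C$. Then all the $A_t$ are tangent to $X$ along $C$. By (i), $T_X|_C$ is generically generated by its sections, so $-K_X$ is effective by Lemma \ref{l:anti}.

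Assume $e\geq4$. For every quadric $Q$ containing $X$, the section $AQ|_X$ vanishes on $2C$. It is zero, because $H^0(2M-2C)=H^0(2K_X)=0$. So $A$ is tangent to $X$, a contradiction.

Assume $e=3$. A section exhibits $T_X|_C$ as an extension of two effective line bundles of total degree at most $4$, so $h^0(T_X|_C)\leq3$. On the other hand, $A$ is tangent to $X$ along finitely many curves only. Hence the classes $[A(s)]\in\P(\End(W)/\CC I)$ fill a variety of dimension at least $n$. So $A$ and the $A_t$ give at least $n+1\geq5$ independent sections of $T_X|_C$, again a contradiction.
\end{proof}

By (ii), the map $\nu:H|_C\to\sN|_C$ is injective. Let $\sF\subset W^*\otimes K_C$ be the preimage of its image, so that
\[
0\to\Sigma|_C\to\sF\to H|_C\to0
\]
is exact. By \eqref{eq:der}, $A_t$ is a section of $\sF$ lifting $t|_C$. So the sequence is exact on global sections, and $\sF$ is generically generated by its sections, by (i). Setting $\iota=h^1(C,H|_C)$, we have
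\[
h^0(\sF)=n+\delta+1,\qquad \det\sF=(H-K_S)|_C,\qquad \deg\sF=2d-2g+2=2n-2\iota.
\]
Thus $\varepsilon(\sF)=2\delta+2+2\iota\geq4$. We apply Lemma \ref{l:cliff} and keep its notation:
\begin{equation}\label{eq:key}
2\delta+2+2\iota+\ell'+\ell''\leq2a+2c\leq8.
\end{equation}

\begin{lem}\label{l:a}
One has $a\leq2$. If $a=2$, then $\iota+\ell'>0$.
\end{lem}

\begin{proof}
The composite $\sF'\to\sF''\to\O_C^{\oplus a}$ is generically surjective and $\sF'$ is globally generated, so it is a split surjection. If $\ell'=0$, it sends $I$ to $0$. Indeed $\Sigma|_C$ contains the Atiyah extension of $K_C$, which does not split because $\deg K_C\neq0$.

Suppose $a=2$ and $\ell'=0$. Then $\sF/\O_C\cdot I\cong\O_C^{\oplus2}\oplus\det\sF$. All the $n\geq4$ independent sections of $H|_C$ lift to this bundle, so the map $\det\sF\to H|_C$ is non-zero. Hence $K_S|_C=K_C-H|_C$ is effective, i.e., $\iota>0$.

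The case $a=4$ is excluded by $h^0(\sF)>4$. Suppose $a=3$, and write $\sF'=\O_C^{\oplus3}\oplus\sA$. As before $\sA\to H|_C$ is non-zero, and $h^0(\sA)\geq n-1$. Since $H$ is very ample, $\sA=H|_C-P$ with $P$ effective of degree at most $1$. We have $\ell'>0$, for otherwise $I$ would be a non-zero section of $\sA$ with zero image in $H|_C$. Comparing determinants, $P-K_S|_C\sim Z$ with $Z$ effective and non-zero. Also $P+K_S|_C=K_C-\sA\sim Z'$ with $Z'$ effective, because $\sA\subset W^*\otimes K_C$.

As $C$ is not hyperelliptic, $Z+Z'=2P$. Therefore $-K_S|_C$ is equivalent to $0$ or to $P$. Since $H^1(S,-K_S-H)=0$, there is an anticanonical divisor on $S$ of degree at most $1$, which is impossible.
\end{proof}

\begin{lem}\label{l:c}
One has $c=1$, $\delta=1$ and $\ell''\leq1$.
\end{lem}

\begin{proof}
Suppose $c\geq2$. Then $h^0(\sF'')\geq2g+2$, with equality only if $a=2$. By \eqref{eq:key} we have $\delta+\ell''\leq5$, with equality only if $\iota=\ell'=0$. By Lemma \ref{l:a} the two equalities cannot both hold, so
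\[
n=h^0(\sF'')-\ell''-\delta-1>2g-4.
\]
Now $\sF''$ contains $\Lambda\otimes K_C$ for a $2$-dimensional subspace $\Lambda\subset W^*$. At a general $y\in C$, the space $\widehat T_yX$ is a hyperplane in the fibre of $\sF''$. So the line $\P(\Lambda)$ meets all the tangent planes to $X$ along $C$. The lines of $\P^{g-1}$ depend on $2g-4<n$ parameters. Hence some line has this property for infinitely many curves $C$, and it meets all the tangent planes to $X$.

The projection from this line maps $X$ to a non-degenerate curve in $\P^{g-3}$. Since $q=0$, we get $K_S+H\sim kF+Z$, where $|F|$ is a pencil without fixed components, $k\geq g-3$ and $Z\geq0$. The gonality of $C$ is at least $4$, so $H\cdot F\geq4$ and $2g-2\geq4(g-3)$. This forces $g=5$, $K_S+H\sim2F$ and $H\cdot F=4$. Then $F^2>0$, and $F^2$ is even because $K_S\cdot F=2F^2-4$ is. The index theorem gives $d\leq8$. But $n\geq7$ and $g=5$ imply $d\geq11$, a contradiction.

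So $c\leq1$. The remaining assertions follow from \eqref{eq:key} and Lemma \ref{l:a}.
\end{proof}

\subsection{A point lying on many tangent planes}
By Lemma \ref{l:c} there is a non-zero $w\in W^*$, unique up to a scalar, with $w\otimes K_C\subset\sF''$. Moreover $w\otimes K_C(-P)\subset\sF$ for an effective divisor $P$ of degree at most $1$. Set $W_P=H^0(K_C-P)\subset W$, so that $\dim W_P\geq g-1$.

The composite $K_C(-P)\to\sF\to H|_C\subset H_X|_C$ is non-zero, because $h^0(\Sigma|_C)=2$. By Lemma \ref{l:anti} it is the multiplication by a section $\tau\in H^0(X,-K_X)$. Let $D$ be the divisor of $\tau$. By construction
\begin{equation}\label{eq:w}
\bar w=\tau\nu\quad\text{on } C.
\end{equation}
Furthermore, since $H^0(\Sigma|_C)=\langle I,A\rangle$, for all $\omega\in W_P$ we have
\begin{equation}\label{eq:At}
\tau\omega\in V\qquad\text{and}\qquad A_{\tau\omega}-\omega\,\partial_w\in\langle I,A\rangle .
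\end{equation}
In particular, every $p_i$ other than $P$ lies on $D$. We choose $w$ and $\tau$ to depend holomorphically on $s$, locally around the general point of $V$.

\begin{prop}\label{p:w}
The equality $\bar w=\tau\nu$ holds on the whole of $X$.
\end{prop}

\begin{proof}
Suppose not, and write
\begin{equation}\label{eq:nu'}
\bar w-\tau\nu=s^k\nu',\qquad k\geq1,\quad \nu'|_C\neq0 .
\end{equation}
If $Q$ is a quadric containing $X$, then the derivative $\nu'(Q)$ is a section of $M-kH_X=K_X-(k-1)H_X$, so it is zero. If $e\geq4$, this gives $\nu'=0$ by Lemma \ref{l:anti}. Hence $e=3$. Consider the map $\phi:s\mapsto([w],D)$, with values in $\P^{g-1}\times|-K_X|$.

\begin{claim}
One has $\dim|-K_X|\leq1$ and $\rk d\phi\leq3$.
\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{eq:w}, $\bar w$ vanishes on the scheme $Z=C\cap D$. If $D$ does not depend on $s$, then $[w]$ lies in the union of the tangent planes to $X$ along $D$, so $\rk d\phi\leq3$.

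If $\dim|-K_X|>0$, then $-K_X|_C$ is a base point free $g^1_4$, by Lemma \ref{l:anti}. So $K_X^2=1$, and $|-K_X|$ is a pencil without fixed components. Assume that $D$ moves with $s$. Then it is an integral plane cubic, and it suffices to prove that $[w]$ lies in its plane.

Since $\bar w|_Z=0$, there is a first order differential operator $\xi$ with values in $\O_Z$ such that $\omega(w)=\xi(\omega)$ for all $\omega\in W$. The linear forms vanishing on $D$ are the $\tau\beta$ with $\beta\in H^0(K_X+M)$, and $(\tau\beta)(w)=\beta\,\xi(\tau)$ on $Z$. If $[w]$ is not in the plane of $D$, then $\xi(\tau)$ is invertible. So every $\beta$ with $(\tau\beta)(w)=0$ vanishes on $Z$. It then vanishes on $D$, because $Z$ has length $4$ and $(K_X+M)\cdot D=2$. Hence $|K_X+M|$ cuts out a single divisor on $D$, whereas it is base point free.
\end{proof}

As $\dim W_P\geq4$, there is a non-zero $t=\tau\omega\in\tau W_P$ in the kernel of $d\phi$. The derivatives of $w$ and $\tau$ in the direction $t$ are multiples of $w$ and $\tau$. By \eqref{eq:der}, \eqref{eq:At} and \eqref{eq:nu'}, the difference $\nu_t-\omega s^{k-1}\nu'$ is a constant multiple of $\nu$. Differentiating \eqref{eq:nu'} in the direction $t$, we thus find a constant $\kappa$ such that
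\[
\kappa\,\tau\nu\equiv(k+1)\,t\,s^{k-1}\nu'\pmod{s^k}.
\]
None of $\tau$, $\nu$, $t$, $\nu'$ vanishes identically on $C$. Therefore $\kappa\neq0$, $k=1$, and
\[
\kappa\nu=2\omega\nu'\quad\text{on } C.
\]

This has two consequences. First, $\omega$ is unique up to a scalar, so $\rk d\phi\geq\dim W_P-1\geq g-2$. Second, fix a quadric $Q$ containing $X$, which exists by Lemma \ref{l:anti}. Then $\nu(Q)$ vanishes on $C$, and so does the linear form $\partial_wQ$ by \eqref{eq:w}. So, for general $s$, the point $[w]$ lies in the singular locus of $Q$. This locus has dimension at most $g-4$, since $Q$ has rank at least $3$. Hence $\rk d\phi\leq g-3$, a contradiction.
\end{proof}

\begin{lem}\label{l:cases}
One of the following cases occurs:

{\rm (a)} $M=-K_X$, so that $X$ is a Del Pezzo surface of degree $g-1$;

{\rm (b)} $D=R_1+R_2+R_3$ consists of three distinct lines through $[w]$, and $R_2^2=R_3^2=-2$.
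\end{lem}

\begin{proof}
By Proposition \ref{p:w}, $w$ defines a section of $T_X(-M)|_R$ for each component $R$ of $D$. Suppose that $R$ is not a line through $[w]$. Then this section is not everywhere tangent to $R$, so $R^2\geq M\cdot R$. The index theorem gives $M^2\leq M\cdot R\leq e$, i.e., $(K_X+M)\cdot M\leq0$. As $K_X+M$ is effective, we are in case (a).

Otherwise $D=\sum_{i=1}^kb_iR_i$, where the $R_i$ are distinct lines through $[w]$, and $e=\sum b_i$. Since $0<H_X\cdot R_i=3+R_i^2$, each $R_i^2$ is $-1$ or $-2$. The adjunction formula $D\cdot R_i=R_i^2+2$ reads
\[
e-3=(b_i-1)(1-R_i^2).
\]
Summing over $i$, we get $e=k+(e-3)\sum(1-R_i^2)^{-1}$. If $e>3$, this is possible only for $k=3$ and all $R_i^2=-2$. Then $D=b(R_1+R_2+R_3)$ with $b\geq2$. But $R_1+R_2+R_3$ has arithmetic genus $1$, so $K_X+R_1+R_2+R_3$ is effective by Riemann--Roch, which is absurd.

Hence $e=3$ and $D$ is reduced. Finally $6+\sum R_i^2=K_X^2\leq1$, so we are in case (b).
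\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We exclude the two cases of Lemma \ref{l:cases}.

Assume we are in case (b). Since $X$ contains finitely many lines, $[w]$ and $D$ do not depend on $s$. By Proposition \ref{p:w}, $\tau\bar A=s\bar w$. By linearity, for every $t\in V$ there is $B\in\End(W)$ with $\tau\bar B=t\bar w$. Then $B-(t/\tau)\partial_w$ defines a rational vector field $u$ on $X$. It is regular off $D$, and has a pole along $R_i$ exactly when $t$ does not vanish on $R_i$.

On $S\subset\P^n$, the strict transform of $R_2$ is a line, that of $R_1$ is a line or a conic, and their intersection number is at most $1$. So we may choose $t$ vanishing on $R_1$ and not on $R_2$. The polar locus of $u$ is then non-empty and contained in the $A_2$ configuration $R_2\cup R_3$. This is impossible, because every vector field on a punctured neighbourhood of a rational double point extends to the minimal resolution \cite[\S 1]{BW}.

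Assume we are in case (a). Then $H_X=2M$, and $Q\mapsto\nu(Q)$ is a non-zero linear form on the space of quadrics containing $X$. Choose a basis $Q_0,Q_1,\ldots$ with $\nu(Q_0)=1$ and $\nu(Q_j)=0$ for $j>0$. Applying $\nu$ to a linear relation $\sum l_jQ_j=0$ gives $l_0=0$. So the Koszul relation between $Q_0$ and $Q_1$ is not generated by linear ones, and $g=5$ by Lemma \ref{l:anti}.

Now $X$ is a smooth intersection of two quadrics, and $\partial_wQ=\nu(Q)\tau$ for each quadric $Q$ of the pencil. In suitable coordinates, and up to scalars,
\[
Q_1=\sum_{j=1}^4x_j^2,\qquad Q_0=x_0^2+\sum_{j=1}^4\lambda_jx_j^2,\qquad \partial_w=\partial/\partial x_0,\qquad\tau=x_0 .
\]
There are only five cones in the pencil, so we may take these data independent of $s$. The quadric $AQ_1$ belongs to the pencil and vanishes at $[w]$, so it is a multiple of $Q_1$. After adding a scalar, $A$ therefore lies in the $11$-dimensional space $\mathfrak a=\{B: BQ_1=0\}$.

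The image of the linear map $\mathfrak a\to H^0(X,H_X)$, $B\mapsto BQ_0|_X$, contains the general $s$, hence all of $V$. As $h^0(H_X)=13$, we get $m\geq2$. Pick $p_i\neq P$; then $x_0(p_i)=0$. The above map is injective, because $X$ has no vector fields. For $t\in V$ let $B(t)\in\mathfrak a$ be its preimage. Since $A$ is tangent to $C$ at $p_i$, we have $(B(t)^2Q_0)(p_i)=0$ for general $t$, hence for all $t\in V$. Take $t=2x_0\omega$, with $\omega\in W_P$ and $\omega(p_i)\neq0$. Then $B(t)=\omega\,\partial/\partial x_0$, and $(B(t)^2Q_0)(p_i)=2\omega(p_i)^2\neq0$. This is the final contradiction.
\end{proof}

\section{The regular case: Clifford index one}\label{S:one}

\begin{lem}\label{l:quintic}
In Setup \ref{setup}, $C$ is not isomorphic to a plane quintic.
\end{lem}

\begin{proof}
Suppose it is. The universal hyperplane section is a projective bundle over $S$. By the Kronecker--Castelnuovo theorem, the non-integral members of $|H|$ form a locus of codimension at least $2$. So $\Pic(S)$ is isomorphic to the Picard group of the generic hyperplane section, a curve over the function field of $|H|$.

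The $g^2_5$ is unique, and the obstruction to defining it over this field is a Brauer class. This class is killed by $3=h^0(g^2_5)$, and by $2$ because $2g^2_5=K_C$. So it vanishes, and $K_S+H\sim2L$ for some $L$ with $L\cdot H=5$.

Since $X\subset\P^5$ is not of minimal degree, $4L^2=M^2>4$. Moreover $L^2+K_S\cdot L=3L^2-5$ is even. So $L^2\geq3$, and $d\leq8$ by the index theorem. As $h^0(H|_C)\geq4$, this forces $H|_C=K_C-x-y$ for two points $x,y$. On a plane quintic such a bundle is not very ample.
\end{proof}

\begin{lem}\label{l:cubics}
Consider Setup \ref{setup}, and assume that $C$ is trigonal. Then $|-K_S|$ is a base point free pencil of plane cubics.
\end{lem}

\begin{proof}
The $g^1_3$ is unique, because $g\geq5$. The pairs $(C,Z)$, with $Z$ a general divisor of the $g^1_3$, form a family of dimension $n+1$. Each $Z$ is collinear in $\P^{g-1}$. Since $X$ is not covered by lines, the trisecant lemma shows that the triples $Z$ depend on at most $3$ parameters. So each of them lies on a family of curves $C$ of dimension at least $n-2$. Hence $Z$ is collinear in $\P^n$ as well, and the triples depend on exactly $3$ parameters.

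Fix a general $y\in S$. The triples $Z=y+y'+y''$ span a $1$-dimensional family of lines through $y$. By the uniqueness of the $g^1_3$, a general hyperplane through $y$ contains only one of these triples. So the lines fill a plane. The points $y',y''$ sweep out a curve $F$ in this plane, of degree $2+\mathrm{mult}_y(F)$.

The components of $F$ pass through general points of $S$, so they are neither lines nor conics. If $F$ were singular at $y$, its plane would be tangent to $S$ at $y$, and the line $\langle Z\rangle$ would be tangent to $C$ at $y$. By symmetry it would be tangent at $y'$ too, but a general tangent line is not bitangent. So $F$ is an irreducible plane cubic, which cuts out $Z$ on $C$. It moves, and $q=0$, so $|F|$ is a pencil.

The curve $\sigma(F)\subset\P^{g-1}$ has positive arithmetic genus and degree $(K_S+H)\cdot F=3-F^2$. Hence $F^2=0$. All fibres of $|F|$ are plane cubics, so $K_S$ is trivial on them. None is multiple, since a fibre has degree $3$ and the reduction of a multiple fibre has arithmetic genus $1$. The canonical bundle formula gives $K_S\sim-F$.
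\end{proof}

\begin{prop}\label{p:trig}
Consider Setup \ref{setup}, and assume that $C$ is trigonal. Then $\delta=0$.
\end{prop}

\begin{proof}
Let $\pi:S\to\P^1$ be given by $|F|=|-K_S|$. By Kodaira's classification its fibres, which have degree $3$, are reduced and have Euler number at most $4$. Since $c_2(S)=12$, we can choose critical points $x_1,x_2,x_3$ of $\pi$ in three distinct fibres.

Set $\sE=\pi_*\O_S(H)$. The bundle $\sE(-1)=\pi_*\O_S(K_S+H)$ is generically generated by its sections, so all summands of $\sE$ have positive degree. Here $d=2g+1$ and $n=g+2$. Thus $S$ lies on the smooth rational normal threefold scroll $Y=\P(\sE)$ of degree $g$, and $S\sim3H+(1-g)F$ on $Y$. A section of $Y\to\P^1$ of degree $k$ has intersection number $3k+1-g$ with $S$, and a section contained in $S$ avoids the critical points of $\pi$. Therefore:
\begin{enumerate}
\item[($*$)] a section of degree $1$ lies on $S$ and contains no $x_i$, and a section of degree $2$ contains at most two of the $x_i$.
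\end{enumerate}

As $Y$ is cut out by quadrics, it follows that the $x_i$ span a plane $\Pi$ and that $\Pi\cap Y$ is finite. Indeed, otherwise $Y$ would contain a line through two of the $x_i$, or $\Pi\cap Y$ would be a smooth conic through all three, necessarily a section. Finite linear sections of a variety of minimal degree are linearly independent \cite{EGHP}, so $\Pi\cap Y=\{x_1,x_2,x_3\}$ as a scheme. By Bertini's theorem there is a smooth $C_0\in|H|$ through the $x_i$ and through no other critical point. We show that $H^0(T_S|_{C_0})=0$.

Let $v$ be a section of $T_S|_{C_0}$. By Clifford's theorem $h^0(C_0,2F)=3$, so $d\pi(v)$ is the pull-back of a vector field on $\P^1$. It vanishes at the three points $\pi(x_i)$, so it is zero. The kernel of $d\pi$ is $\O_S(-F)$, and its inclusion in $T_S$ vanishes on the critical scheme. Hence $v$ is a section of $\O_{C_0}(Z-F)$, where $Z=Z_1+Z_2+Z_3$ is the trace of the critical scheme on $C_0$. Each $Z_i$ is contained in the ramification divisor of $\pi|_{C_0}$, so it has length at most $2$ and lies in the plane $\Pi_i$ of the fibre through $x_i$.

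If $v\neq0$, then $h^1(H|_{C_0}-Z)>0$ by duality, so $Z$ is linearly dependent in $\P^n$. The linear relations among three vectors lying over $\Pi_1,\Pi_2,\Pi_3$ form the space $H^1(\sE(-3))^*=\Hom(\sE,\O(1))$. A non-zero element of this space corresponds to a section $\Lambda$ of degree $1$, and it is the relation among the three points $\Lambda\cap\Pi_i$. So $\Lambda\cap\Pi_i\in\langle Z_i\rangle$ for all $i$, and $\Lambda$ lies in the hyperplane of $C_0$. By ($*$), $\Lambda\subset C_0$, which is absurd.
\end{proof}

\section{The regular case: three Del Pezzo surfaces}\label{S:low}

We are left with cases (a) and (b) of Theorem \ref{thm:SV}, and with the case of a cubic surface. They are described by a graded polynomial ring $B$ and a form $f\in B$ with an isolated critical point, as follows.
\begin{enumerate}
\item[(a)] $B=\CC[x_0,x_1,x_2]$, $f$ is a quartic, $X$ is $z^2=f$, and $C$ is $z=h$ with $h\in B_2$.
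\item[(b)] $B=\CC[x_0,x_1,y]$ with $y$ of weight $2$, $f=y^3+a_4(x_0,x_1)y+a_6(x_0,x_1)$, $X$ is $z^2=f$, and $C$ is $z=h$ with $h\in B_3$.
\item[(c)] $B=\CC[x_0,\ldots,x_3]$, $f$ is a cubic, $X$ is $f=0$, and $C$ is $h=0$ with $h\in B_2$.
\end{enumerate}
Let $J$ be the Jacobian ideal of $f$. The ring $R=B/J$ is Gorenstein, with socle in degree $6$, $10$ and $4$ respectively.

\begin{lem}\label{l:jac}
If $\delta>0$, then for general $C$ there is a derivation $A$ of $B$ of degree $0$ such that $Af=h\xi$, where $\xi$ is a non-zero form of degree $2$, $3$, $1$ respectively. In case (c), moreover, $(Ah)(p_i)=0$ for all $i$.
\end{lem}

\begin{proof}
The curves $C$ are canonical curves in $\mathrm{Proj}\, B$, so isomorphisms between them are induced by graded automorphisms of $B$. Let $\dot h$ represent a non-zero tangent vector to the fibre of $\mu$. In cases (a) and (b), $C$ has equation $f=h^2$, so $A(f-h^2)=-2h\dot h$ for some $A$, and we take $\xi=2(Ah-\dot h)$. In case (c) there is an $A$ with $Ah\equiv\dot h$ modulo $h$ and $Af\in(f,h)$; we subtract a multiple of the Euler field to get $Af=h\xi$.

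If $\xi=0$, then $A=0$, because the partial derivatives of $f$ form a regular sequence. Then the tangent vector is zero.
\end{proof}

In case (a), the multiples of the forms $h$ which occur are dense in a subspace $U\subset R_2$ of codimension at most $1$. In case (b) set $U=R_3$, and in case (c) let $U$ be the image of $V$ in $R_2$. If $\delta>0$, a general $h\in U$ is killed by a non-zero $\xi=\xi(h)\in R$, which we may choose to depend rationally on $h$. Let $\eta$ be the dimension of the projective variety swept out by $[\xi]$, and let $T$ be its affine tangent space at a general point $\xi$. Then
\begin{equation}\label{eq:GN}
\dim\xi U\leq\eta\qquad\text{and}\qquad\xi\, T\, U=0 .
\end{equation}
Indeed, differentiating $h\xi=0$ gives $\xi U\subset hT$. This yields the inequality and also $\xi^2U=0$, which we differentiate again. This argument is used in \cite{AR,BFP}. For $m=0$, cases (a) and (c) of the next result are known instances of the strong Lefschetz property, see \cite{DGI,BFP}.

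\begin{prop}\label{p:low}
In cases {\rm (a), (b), (c)} one has $\delta=0$.
\end{prop}

\begin{proof}
Suppose that $\delta>0$.

\smallskip
\emph{Case} (a). Let $r=\dim\xi R_2$. By \eqref{eq:GN} and duality, $r-1\leq\eta$ and $\dim\xi T\leq1$; the latter gives $\eta\leq6-r$. So $r\leq3$, and $\eta\geq2$ if $r=3$. The ideal $J'=(J:\xi)$ is Gorenstein, with Hilbert function $(1,r',r,r',1)$, and $J'_3\supset J_3$ has no base points.

If $r'=1$, or if $r'=2$ and $r\leq2$, then $J'_3$ has base points. Suppose $r'=3$, so that $\dim J'_2\geq3$ and $\dim J'_3=7$. Then $J'_2$ has base points, since three conics forming a regular sequence generate a $9$-dimensional space of cubics. So $B_1J'_2\neq J'_3$, i.e., $\dim B_1J'_2\leq6$. Two coprime conics generate a saturated ideal of dimension $6$ in degree $3$, so $J'_2$ contains no such pair. Hence $J'_2=lB_1$ for a linear form $l$, which is then in the socle of $B/J'$, a contradiction.

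Thus $r'=2$, $r=3$ and $\eta\geq2$. As $r'=2$, the conic $\xi$ divides a member of the net $J_3$. The general member of this net is smooth, so $\eta\leq1$, a contradiction.

\smallskip
\emph{Case} (b). Here $\dim R_3=6$ and $R_4=R_1R_3$, so \eqref{eq:GN} gives $\xi T=0$. Hence $r=\dim\xi R_3$ satisfies $r\leq\eta\leq5-r$, and $r\leq2$. The Gorenstein ring $R'=B/(J:\xi)$ has socle in degree $7$, and $\dim R'_3=\dim R'_4=r$. Since $R'_4=B_1R'_3$, the symmetric forms on $R'_3$ defined by $x_0$ and $x_1$ have no common kernel. As $r\leq2$, some $l\in B_1$ defines a non-degenerate form. Then $R'_4=lR'_3$ and $R'_5=B_1R'_4=lR'_4$. So $\dim R'_2=\dim R'_5\leq2$, and there is a $2$-dimensional subspace $U'\subset B_2$ with
\[
\xi U'\subset J_5=\langle f_{x_0},f_{x_1}\rangle\oplus B_1f_y .
\]

If $\xi U'\cap B_1f_y=0$, then $J\subset(\xi,f_y)$, which is impossible. So $\xi u=l'f_y$ for some non-zero $u\in U'$ and $l'\in B_1$. As $f_y=3y^2+a_4$ has no factor in $\CC[x_0,x_1]$, we get $f_y=uu'$ and $\xi=l'u'$. The elements of $J_5$ outside $B_1f_y$ are prime to $f_y$, so $\xi U'=B_1f_y$. Then $l'U'=uB_1$, and $l'$ divides $f_y$, a contradiction.

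\smallskip
\emph{Case} (c). We have $d=12-m$ and $g=4$. Since $h^0(H|_C)\geq4$, either $d\geq7$ or $H|_C=K_C$. The latter would make $-K_S$ effective of degree $0$. So $m\leq5$, and the $p_i$ impose independent conditions on quadrics. Hence $U$ has codimension $\kappa=m-\rho$ in $R_2$, where $\rho$ is the rank of the gradients of $f$ at the $p_i$. Two of the $p_i$ cannot have the same tangent plane: the line joining them would lie on $X$, and its strict transform would have degree at most $0$ on $S$. So either $\kappa\leq2$, or $m=5$ and $\rho=2$.

Suppose $\kappa\leq2$. Let $r=\dim\xi R_1=\dim\xi R_2$. By \eqref{eq:GN}, $r-\kappa\leq\eta$ and $\dim\xi T\leq\kappa$. If $r=4$, this gives $4-\kappa\leq\kappa-1$, which is false. So $\xi\xi'\in J_2$ for a non-zero linear form $\xi'$. Two independent elements of $J_2$ are coprime, so $[\xi]$ and $[\xi']$ determine each other, and $r=3$.

The affine tangent space to the family of products $\xi\xi'$ consists of quadrics in $J_2$ vanishing where $\xi=\xi'=0$. It has dimension at most $2$, as $J_2$ has no base points. Hence $\eta=1$, $\kappa=2$ and $\dim\xi U=1$. So $U$ contains the $3$-dimensional kernel of $\xi$ on $R_2$, and therefore $\xi'R_1$. Letting $\xi$ move, we get $U\supset\xi'R_1+\xi''R_1$ with $\xi',\xi''$ independent. This sum has codimension at most $1$ in $R_2$, because $J_2$ has no base points on the line $\xi'=\xi''=0$. This contradicts $\kappa=2$.

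Suppose finally that $m=5$ and $\rho=2$, so that the five tangent planes contain a line $\Lambda$. At most one $p_i$ lies on $\Lambda$, for the same reason as above. No four of the $p_i$ are coplanar, since their plane would give a divisor of degree $2$ and arithmetic genus $1$ on $S$. So the $p_i$ outside $\Lambda$ span $\P^3$.

Fix general $h\in V$ and $[w]\in\Lambda$. Then $h_\lambda=h+\lambda\partial_wf$ belongs to $V$ for all $\lambda\in\CC$. The solutions of $A'f=h_\lambda\xi$ are the $A'=A+\lambda\xi\partial_w$ with $Af=h\xi$, and here $A$ is a linear function of $\xi$. The condition $(A'h_\lambda)(p_i)=0$ reads
\[
\bigl(Ah+\lambda(A\partial_wf+\xi\,\partial_wh)+\lambda^2\xi\,\partial_w^2f\bigr)(p_i)=0 .
\]
Let $p_i\notin\Lambda$. If the second fundamental form of $X$ at $p_i$ is non-zero, then $\partial_w^2f(p_i)\neq0$. If it is zero, then $\partial^2_wf$ and $A\partial_wf$ vanish at $p_i$, because $w$ and $A$ are tangent to $X$ there, whereas $\partial_wh(p_i)\neq0$. In both cases the leading coefficient in $\lambda$ is a non-zero multiple of $\xi(p_i)$. So for large $\lambda$ the only solution is $\xi=0$. This contradicts Lemma \ref{l:jac}, whose conclusion is a closed condition on $h$.
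\end{proof}

\section{Conclusion and examples}\label{S:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{c:inj}, Proposition \ref{p:irr} and \cite[Theorem A]{BP}, we may assume that $p_g=q=0$. If $M$ is not very ample, we apply Proposition \ref{p:low}. If $M$ is very ample and the biadjoint system is empty, we apply Proposition \ref{p:empty}.

Otherwise $g\geq4$ and $C$ is not hyperelliptic. If $g=4$, then $X$ is a cubic surface and we apply Proposition \ref{p:low}. If $g\geq5$, we are in Setup \ref{setup}. By Lemma \ref{l:quintic}, $C$ is trigonal or has Clifford index at least $2$. We conclude by Proposition \ref{p:trig} in the first case, and by Theorem \ref{thm:two} and Lemma \ref{l:lift} in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The Lie algebra of $\Aut(S,H)$ consists of the elements of $\fg$ vanishing at all the $p_i$, whence the first assertion. Suppose that it is smaller than $\fg_C$. Then $m>0$, and $p_g=q=0$ by Proposition \ref{p:irr} and \cite[Theorem A]{BP}. By Lemma \ref{l:fol}, the fields in $\fg$ are not all tangent to one foliation. So $\Aut^0(X)$ has a dense orbit and $-K_X$ is effective, and $X$ is rational by Castelnuovo's criterion. Finally, $\Aut(S,H)$ is a linear algebraic group, so it is finite if $S$ is not uniruled.
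\end{proof}

\begin{expl}
Let $X$ be a rational surface on which $\Aut^0(X)$, of dimension $k$, has a dense orbit. Let $p_1,\ldots,p_m$ be general points, $m\geq1$, and let $H_X$ be sufficiently ample. Let $S$ be the projection of $X$ from the $p_i$. The tangent directions of a general $C$ at the $p_i$ are general, so Theorem \ref{thm:main} gives
\[
\delta=\max\{k-m,0\}.
\]
On the other hand $\dim\Aut(S,H)\leq\max\{k-m-1,0\}$, because vanishing at $p_1$ imposes two conditions on $\fg$. So maximal variation modulo automorphisms fails exactly when $m<k$. For plane curves of large degree through $m$ general points, this is the range $1\leq m\leq7$; for $4\leq m\leq7$ the surface $S$ has no vector fields at all, and yet $\delta>0$.
\end{expl}

\begin{expl}
The surfaces excluded in Section \ref{ssec:setup} behave differently. For a scroll, $\mu$ is constant. For $\P^1\times\P^1$ embedded by the curves of bidegree $(2,g+1)$, one has $n-\dim\Aut(S,H)=3g-1$. The hyperplane sections are hyperelliptic, so they depend on at most $2g-1$ moduli.
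\end{expl}

\end{document}
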